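\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{globalthm}{Global WWPD Theorem}
\newtheorem*{onethm}{Theorem \ref{ThmOne}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\act}{\curvearrowright}
\newcommand{\bdy}{\partial}

\title{A short proof of the Global WWPD Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Handel and Mosher proved that the second bounded cohomology of a group contains a copy of $\ell^1$ whenever a finite index normal subgroup has a hyperbolic action satisfying their global WWPD hypothesis. We give a short proof, based on one explicit family of words and the Morse lemma. A small supplement shows that it is enough for the action to be nonelementary and to have a single WWPD element.
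\end{abstract}

\section{Introduction}

The construction of quasimorphisms by counting subwords goes back to Brooks \cite{Brooks}. It was carried over to groups acting on hyperbolic spaces in \cite{EF,Fuj,BF02}. In the last of these papers, Bestvina and Fujiwara embed $\ell^1$ in $H^2_b(\Gamma;\R)$ when $\Gamma$ has a nonelementary WPD action, and also in certain cases where only a finite index subgroup of $\Gamma$ acts \cite[Theorems 7 and 8]{BF02}. For their study of subgroups of $\mathrm{Out}(F_n)$, Handel and Mosher needed a criterion of the second kind that relies on the weaker WWPD property of Bestvina, Bromberg and Fujiwara \cite{BBF}. They obtained one in \cite{HM} under the following hypothesis, whose terms are recalled in Section~\ref{SecTools}.

\begin{description}
\item[Global WWPD Hypothesis:] The group $\Gamma$ has a finite index normal subgroup $N$ acting isometrically on a hyperbolic geodesic space $X$, and $N$ has a rank 2 free subgroup $F$ such that:
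\begin{itemize}
\item $F$ is Schottky, and its nontrivial elements are WWPD for $N \act X$;
\item for each $g \in \Gamma$, the conjugate $gFg^{-1}$ either has the same two properties or consists of elliptic elements.
\end{itemize}
\end{description}

\begin{globalthm}[\cite{HM}]
Under the global WWPD hypothesis, $\ell^1$ embeds in $H^2_b(\Gamma;\R)$.
\end{globalthm}

\noindent
As in \cite{BF02,HM}, an embedding is an injective linear map. In this paper we give a short proof of this theorem, quoting only textbook facts about hyperbolic spaces.

A quasimorphism on $N$ yields one on $\Gamma$ by summing over the cosets of $N$. The difficulty is that the sum may cancel. Conjugation by an element of $\Gamma$ need not respect the geometry of $X$, and it may turn the pattern being counted into its reverse. To prevent this we take any free basis $a,b$ of $F$ and use the words
\[
f_n = a^{n}\, b\, a^{2n}\, b\, a^{-3n}\, b^{-2} .
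\]
In each Schottky conjugate of $F$, a geodesic that tracks a power of $f_n$ falls into blocks whose lengths are roughly proportional to $1,2,3,1,2,3,\ldots$. Conjugation may change the factor of proportionality, but WWPD forces two such subdivisions of one geodesic to have nearly the same division points. Since $3,2,1,3,2,1,\ldots$ has no three consecutive terms in increasing order, the pattern is never reversed. The same comparison of lengths distinguishes $f_n$ from $f_m$ when $n$ is much larger than $m$.

The proof is in Section~\ref{SecMain}. It uses the WWPD property of only one element, and it allows $N$ to have parabolic elements, which are excluded in \cite[Definition 3.1]{HM}. In Section~\ref{SecOne}, which is not needed for the Global WWPD Theorem, we remove the assumption on conjugates altogether:

\begin{onethm}
If a finite index subgroup of $\Gamma$ has a nonelementary action on a hyperbolic geodesic space with at least one WWPD element, then $\ell^1$ embeds in $H^2_b(\Gamma;\R)$.
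\end{onethm}

\noindent
The case where $\Gamma$ itself acts is \cite[Theorem 2.10]{HM}.

\section{Overlaps and counting}
\label{SecTools}

Section~\ref{SecBasic} fixes terminology. Section~\ref{SecOverlap} proves the one consequence of WWPD that we need, and Section~\ref{SecCount} constructs counting quasimorphisms. Throughout, $N \act X$ is an isometric action on a geodesic metric space whose triangles are $\delta$-slim, and $o \in X$ is a base point.

\subsection{Basic concepts}
\label{SecBasic}

\paragraph{Hyperbolic actions.}
For $h \in N$ put $|h| = d(o,ho)$ and
\[
\tau(h) = \lim_{k\to\infty} |h^k|/k = \inf_{k \ge 1} |h^k|/k .
\]
The element $h$ is \emph{elliptic} if it has bounded orbits, and \emph{loxodromic} if $\tau(h)>0$. A loxodromic $h$ fixes exactly two points of $\bdy X$. They form a set $\bdy h$, which is the only $h$-invariant two-point subset of $\bdy X$ because $\bdy (h^2)=\bdy h$. A \emph{quasi-axis} of $h$ is a continuous bi-infinite quasigeodesic on which $h$ acts by shifting the parameter. Its endpoint pair is $\bdy h$.

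Loxodromics $h,h'$ are \emph{independent} if $\bdy h \cap \bdy h' = \emptyset$, and the action is \emph{nonelementary} if such a pair exists. A finite rank free subgroup $F<N$ is \emph{Schottky} if its orbit map is a quasi-isometric embedding. The orbit map then induces an equivariant injection $\bdy F \to \bdy X$.

Call two oriented paths \emph{$M$-close} if their initial points, their terminal points, and their images (in Hausdorff distance) are each at most $M$ apart. We use the Morse lemma in the following form.

\begin{lemma}[Morse lemma]
\label{LemMorse}
Let $\pi$ be a quasigeodesic path, and let $\sigma$ be a geodesic whose initial and terminal points are within $r$ of those of $\pi$. For each subdivision $\pi = \pi_1 \cdots \pi_s$ there is a subdivision $\sigma = \sigma_1 \cdots \sigma_s$, into possibly degenerate segments, with $\sigma_i$ $M$-close to $\pi_i$ for all $i$. Here $M$ depends only on $\delta$, $r$ and the quasigeodesic constants.
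\end{lemma}

\begin{proof}
The case $s=1$ is standard \cite[III.H.1.7]{BH}. In general, choose $y_j \in \sigma$ uniformly near the $j$th division point of $\pi$. By the case $s=1$ applied to $\pi_1 \cdots \pi_j$, no $y_i$ with $i<j$ lies more than a uniform distance beyond $y_j$. Replacing $y_j$ by whichever of $y_1,\ldots,y_j$ is farthest along $\sigma$ therefore moves it a uniform amount, and puts the points in order. Now apply the case $s=1$ to each piece.
\end{proof}

\paragraph{Second bounded cohomology.}
A function $\phi \colon \Gamma \to \R$ is a \emph{quasimorphism} if its \emph{defect} $\sup |\phi(\gamma)+\phi(\gamma')-\phi(\gamma\gamma')|$ is finite. Its coboundary then defines a class in $H^2_b(\Gamma;\R)$, depending linearly on $\phi$. This class vanishes exactly when $\phi$ is the sum of a homomorphism and a bounded function. In particular, it is nonzero if $\phi$ is unbounded on $[\Gamma,\Gamma]$.

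\subsection{WWPD and overlapping axes}
\label{SecOverlap}

Among the equivalent definitions of WWPD we use the bounded projection property of \cite{BBF}, in the form labelled WWPD~(3) in \cite{HM}.

\begin{definition}
A loxodromic $h \in N$ with quasi-axis $\ell$ is \emph{WWPD} if there is $D_0$ such that, for every $g \in N$ with $g\,\bdy h \ne \bdy h$, the closest point projection of $g\ell$ to $\ell$ has diameter at most $D_0$.
\end{definition}

The choice of $\ell$ is immaterial, so the property passes to powers of $h$ and to subgroups containing them. The next lemma is a familiar kind of argument; compare \cite[Section 2]{BBF}.

\begin{lemma}
\label{LemOverlap}
Let $h,h' \in N$ be loxodromic, with quasi-axes $\ell,\ell'$, and suppose that $h$ is WWPD. For each $R$ there is $D>0$ such that the following holds for all $\mu,\nu \in N$. If a geodesic of length $D$ lies in the $R$-neighborhoods of both $\mu\ell$ and $\nu\ell'$, then $\mu\ell$ and $\nu\ell'$ have the same endpoint pair.
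\end{lemma}

\begin{proof}
We may assume that $\mu=1$. Let $p$ bound the displacement of $h'$ on $\ell'$, and put $g = \nu h' \nu^{-1}$. Let $x$ be a point of the geodesic. Then $d(x,gx) \le p+2R$, so $x$ is within $p+3R$ of some $x' \in g\ell$. Thus $x'$ is within $p+4R$ of $\ell$, and its projection to $\ell$ is within $2p+7R$ of $x$. If $D > D_0+4p+14R$, applying this to both ends of the geodesic shows that $g\,\bdy h = \bdy h$. Since $g$ is loxodromic, $\bdy h = \bdy g = \nu\, \bdy h'$.
\end{proof}

\subsection{Counting quasimorphisms}
\label{SecCount}

The following construction is due to Fujiwara \cite{Fuj}. We present it in the language of expressways from \cite[Section 4]{BF09}, and include the proof.

Fix $W>0$ and an $N$-invariant set $\E$ of oriented geodesic segments of length at least $2W$, called \emph{expressways}. A \emph{route} is a path given as a concatenation of finitely many geodesic segments. Its \emph{cost} is its length minus $W$ times the number of those segments that are expressways. The cost is at least half the length, and cutting a route in two raises the total cost by at most $W$.

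Let $d_\E(x,y)$ be the infimum of the costs of routes from $x$ to $y$. This function is $N$-invariant, obeys the triangle inequality, and satisfies $0 \le d_\E \le d$, but it need not be symmetric. Define
\[
\phi_\E(\nu) = d_\E(\nu o,o) - d_\E(o,\nu o) \qquad (\nu \in N),
\]
and note that $|\phi_\E(\nu)| \le |\nu|$.

\begin{lemma}
\label{LemCount}
There are constants $M$ and $C$, depending only on $\delta$ and $W$, such that:
\begin{enumerate}
\item[(i)] if $d_\E(x,y) < d(x,y)$, then each geodesic from $x$ to $y$ has an oriented subsegment that is $M$-close to an expressway;
\item[(ii)] $\phi_\E$ is a quasimorphism of defect at most $3C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a route from $x$ to $y$ of cost less than $d_\E(x,y)+1$. Cut out a subpath of length $s$, with ends $u,v$, and replace it by a geodesic. The cost rises by at most $2W - s/2 + d(u,v)$, and so $d(u,v) \ge s/2-2W-1$. Hence the route is a quasigeodesic with constants depending only on $W$. Let $M$ be the corresponding constant of Lemma~\ref{LemMorse}, with $r=0$. If $d_\E(x,y)<d(x,y)$ then we may take the route to cost less than $d(x,y)$. It must then use an expressway, and (i) follows.

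Any point $z$ within $\delta$ of a geodesic from $x$ to $y$ is within $M+\delta$ of the route. Cutting the route there gives
\[
0 \le d_\E(x,z)+d_\E(z,y)-d_\E(x,y) \le C := 1+W+2(M+\delta).
\]
The antisymmetric function $q(x,y) = d_\E(y,x)-d_\E(x,y)$ therefore satisfies $|q(x,y)-q(x,z)-q(z,y)| \le C$. Choose $z$ within $\delta$ of all three sides of a triangle with vertices $o,\mu o,\mu\nu o$, and sum around the triangle. The terms involving $z$ cancel, leaving $|\phi_\E(\mu)+\phi_\E(\nu)-\phi_\E(\mu\nu)| \le 3C$.
\end{proof}

\section{The Global WWPD Theorem}
\label{SecMain}

We keep the outline of \cite[Theorem 8]{BF02} and \cite[Section 3]{HM}: count copies of words with long powers, sum over cosets, and obtain independence from a triangular system. The saving lies in how the words are chosen and compared. The proof in \cite{HM} develops the Bestvina--Fujiwara equivalence relation for WWPD elements and uses it to improve the basis of $F$ one coset at a time. It then builds words whose exponents come from an infinite recursion, excludes reversals by a case analysis of how two axes might align, and passes to a suitable power of each word. Steps 1 and 2 below replace all of this.

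Assume the global WWPD hypothesis. Choose coset representatives $1=g_1,\ldots,g_K$ for $N$ in $\Gamma$. Write $\nu_\kappa = g_\kappa \nu g_\kappa^{-1}$ for $\nu \in N$, and call the index $\kappa$ \emph{Schottky} if $F_\kappa = g_\kappa F g_\kappa^{-1}$ is Schottky. Fix a free basis $a,b$ of $F$. We use only the following parts of the hypothesis, and we use the second only in Step~4.
\begin{enumerate}
\item[(A)] The index $1$ is Schottky, and $a$ is WWPD.
\item[(B)] If $\kappa$ is not Schottky, then $F_\kappa$ has no loxodromic element.
\end{enumerate}

\paragraph{Notation.}
For each Schottky $\kappa$, map the Cayley tree of $F$ equivariantly to $X$, sending each vertex $w$ to $w_\kappa o$ and each edge to a geodesic. A reduced word $w$ then traces a quasigeodesic from $o$ to $w_\kappa o$, with constants independent of $w$ and $\kappa$. The axis of $a$ maps to a quasi-axis $\ell_\kappa$ of $a_\kappa$. Put $\tau_\kappa = \tau(a_\kappa)>0$.

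By the Morse lemma there is $B \ge 0$ such that $|u_\kappa v_\kappa| \ge |u_\kappa|+|v_\kappa|-2B$ whenever the product $uv$ is reduced as written. Applying this to the powers of a cyclically reduced word $w$ gives
\begin{equation}
\label{EqTau}
\tau(w_\kappa) \le |w_\kappa| \le \tau(w_\kappa)+2B .
\end{equation}
Set $W=2B+1$, and take $M$ and $C$ from Lemma~\ref{LemCount}.

The word $f_n = a^{n} b a^{2n} b a^{-3n} b^{-2}$ is cyclically reduced and lies in $[F,F]$. For $n$ large enough that $|f_n^3| \ge 2W$, take as expressways the $N$-translates of a geodesic from $o$ to $f_n^3 o$. Write $d_n$ and $\phi_n$ for the resulting functions $d_\E$ and $\phi_\E$. Travelling along $k$ expressways in succession and using \eqref{EqTau}, we get
\begin{equation}
\label{EqGain}
d_n(o,f_n^{3k}o) \le k\bigl(|f_n^3|-W\bigr) \le k\,\tau(f_n^3)-k \le |f_n^{3k}|-k .
\end{equation}

\begin{proof}[Step 1: Blocks]
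There is a constant $R$ with the following property. Let $\kappa$ be Schottky, let $m,k \ge 1$ and $\nu \in N$, and let $\sigma$ be a geodesic whose initial and terminal points are within $M$ of $\nu o$ and $\nu (f_m^k)_\kappa o$. Then $\sigma$ can be subdivided into $3k$ segments, called \emph{blocks}, such that:
\begin{enumerate}
\item[(a)] each block lies in the $R$-neighborhood of an $N$-translate of $\ell_\kappa$, called its \emph{line};
\item[(b)] the lines of adjacent blocks have different endpoint pairs;
\item[(c)] the lengths of the blocks, in order, are within $R$ of
\[
m\tau_\kappa,\ 2m\tau_\kappa,\ 3m\tau_\kappa,\ m\tau_\kappa,\ 2m\tau_\kappa,\ 3m\tau_\kappa,\ \ldots
\]
\end{enumerate}
We call the common endpoint of two adjacent blocks a \emph{corner}.

To see this, cut $f_m^k$ into $3k$ subwords $a^e b^\epsilon$ with $\epsilon \in \{1,-2\}$. Cut the $\nu$-translate of the path traced by $f_m^k$ accordingly. Each piece runs along a translate $\mu\ell_\kappa$ and then crosses at most two more edges. By \eqref{EqTau}, the distance between its ends is $|e|\tau_\kappa$ up to a uniform error. The next piece runs along $\mu (a^e b^\epsilon)_\kappa \ell_\kappa$. This has a different endpoint pair from $\mu\ell_\kappa$, because $a^e b^\epsilon$ does not preserve the endpoint pair of $a$ in $\bdy F$. Lemma~\ref{LemMorse} carries the subdivision over to $\sigma$.
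\end{proof}

\begin{proof}[Step 2: No cancellation]
We show that the following hold for every sufficiently large integer $\lambda$, all $m,n \ge \lambda$, all $k \ge 1$ and all Schottky $\kappa$:
\begin{align}
\phi_n(f_n^{3k}) &\ge k, \label{EqPos}\\
\phi_n\bigl((f_m^k)_\kappa\bigr) &\ge 0, \label{EqNonneg}\\
\phi_n\bigl((f_m^k)_\kappa\bigr) &= 0 \quad\text{if } n \ge \lambda m. \label{EqZero}
\end{align}
Put $y = (f_m^k)_\kappa o$. By \eqref{EqGain} and the inequality $d_n \le d$, it suffices to exclude two possibilities:
\begin{description}
\item[Backward case:] $d_n(y,o) < d(y,o)$.
\item[Forward case:] $d_n(o,y) < d(o,y)$ and $n \ge \lambda m$.
\end{description}
Let $D$ be a constant given by Lemma~\ref{LemOverlap} for $R$, $\ell_1$ and $\ell_\kappa$, valid for all Schottky $\kappa$. Take $\lambda \ge 2$ so large that $\phi_n$ is defined for $n \ge \lambda$, and that
\[
\lambda\tau_\kappa > 2R+4D \quad\text{and}\quad \lambda\tau_1 \ge 2\tau_\kappa \qquad\text{for all Schottky } \kappa .
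\]
All blocks below are then longer than $2D$.

Let $\sigma$ be a geodesic from $o$ to $y$. In either case, Lemma~\ref{LemCount}(i) gives a subsegment $\sigma'$ of $\sigma$ that is $M$-close to an expressway. It is oriented toward $o$ in the backward case, and toward $y$ in the forward case. Step~1 divides $\sigma$ into $3k$ blocks whose lines are translates of $\ell_\kappa$. It also divides $\sigma'$ into nine blocks whose lines are translates of $\ell_1$.

\smallskip
\emph{Claim.} If $z \in \sigma'$ is a corner of either subdivision, at distance at least $D$ from the ends of $\sigma'$, then the other subdivision has a corner within $D$ of $z$.
\smallskip

Otherwise the segment of length $2D$ centered at $z$ lies in a single block of the other subdivision, with line $L$ say. The two halves of this segment lie in the two blocks that meet at $z$. By Lemma~\ref{LemOverlap}, the lines of both blocks have the same endpoint pair as $L$. This contradicts (b) and proves the claim.

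Now let $[z,z']$ be one of the three middle blocks of $\sigma'$. Let $x,x'$ be the corners of $\sigma$ within $D$ of $z,z'$. They are unique and distinct because blocks are longer than $2D$. A corner of $\sigma$ strictly between $x$ and $x'$ would lie in $[z,z']$ at distance more than $D$ from both ends, which the claim forbids. So $[x,x']$ is a block of $\sigma$. It follows that $\sigma$ has three consecutive blocks whose lengths, read in the direction of $\sigma'$, are within $R+2D$ of
\[
n\tau_1,\quad 2n\tau_1,\quad 3n\tau_1 .
\]
These three lengths are strictly increasing, since $n\tau_1 > 2R+4D$.

In the backward case we are reading $\sigma$ toward $o$, so its block lengths are within $R$ of $3m\tau_\kappa, 2m\tau_\kappa, m\tau_\kappa, 3m\tau_\kappa,\ldots$. Since $m\tau_\kappa>2R$, no three consecutive ones are increasing, a contradiction. In the forward case, the longest of the three blocks gives $3n\tau_1 \le 3m\tau_\kappa+2R+2D < 4m\tau_\kappa$. This contradicts $n\tau_1 \ge \lambda m\tau_1 \ge 2m\tau_\kappa$.
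\end{proof}

\begin{proof}[Step 3: Transfer]
Every quasimorphism $\psi$ on $N$ determines a quasimorphism $\Psi$ on $\Gamma$, depending linearly on $\psi$, such that
\begin{equation}
\label{EqTransfer}
\Psi(\nu) = \sum_{\kappa=1}^K \psi(\nu_\kappa) \qquad\text{for } \nu \in N .
\end{equation}
This is the usual transfer, which appears in wreath product notation in \cite[Section 3, Step 5]{HM}. Let $\Gamma$ permute the indices on the right by the rule $Ng_\kappa\gamma = Ng_{\kappa\gamma}$. Put
\[
c_\kappa(\gamma) = g_\kappa \gamma g_{\kappa\gamma}^{-1} \in N, \qquad \Psi(\gamma) = \sum_{\kappa=1}^K \psi(c_\kappa(\gamma)).
\]
Since $c_\kappa(\gamma\gamma') = c_\kappa(\gamma)\,c_{\kappa\gamma}(\gamma')$ and $\kappa \mapsto \kappa\gamma$ is a permutation, the defect of $\Psi$ is at most $K$ times that of $\psi$. For $\nu \in N$ we have $c_\kappa(\nu)=\nu_\kappa$, which gives \eqref{EqTransfer}.
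\end{proof}

\begin{proof}[Step 4: The embedding of $\ell^1$]
Fix $\lambda$ as in Step~2. For $t=(t_1,t_2,\ldots) \in \ell^1$ put
\[
\psi_t = \sum_{i \ge 1} t_i\, \phi_{\lambda^i} .
\]
The series converges pointwise, with $|\psi_t(\nu)| \le \|t\|_1 |\nu|$, and its defect is at most $3C\|t\|_1$. Let $\Psi_t$ be the transfer of $\psi_t$. Sending $t$ to the class of $\Psi_t$ defines a linear map $\ell^1 \to H^2_b(\Gamma;\R)$.

Suppose that $t \ne 0$. Let $j$ be least with $t_j \ne 0$, and put $m=\lambda^j$ and $u=f_m^3$. We evaluate $\Psi_t(u^k)$ by \eqref{EqTransfer}. If $\kappa$ is not Schottky then $\tau(u_\kappa)=0$ by (B), so $\psi_t(u_\kappa^k)/k \to 0$ as $k \to \infty$. If $\kappa$ is Schottky then $\psi_t(u_\kappa^k) = t_j\,\phi_m(u_\kappa^k)$ by \eqref{EqZero}. Here $\phi_m(u_\kappa^k)$ is nonnegative by \eqref{EqNonneg}, and for $\kappa=1$ it is at least $k$ by \eqref{EqPos}. Therefore
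\[
\liminf_{k \to \infty} \frac{\Psi_t(u^k)}{t_j\,k} \ge 1 .
\]
Since $u \in [\Gamma,\Gamma]$, the class of $\Psi_t$ is nonzero. The map is thus injective, and the Global WWPD Theorem is proved.
\end{proof}

\section{A single WWPD element}
\label{SecOne}

For this supplement we quote two more classical facts. The first is the lemma of B.~H.~Neumann that no group is a union of finitely many cosets of infinite index subgroups \cite{Neu}. The second is hyperbolic ping-pong: if $h,h'$ are independent loxodromics, then $h^p,h'^p$ freely generate a Schottky group for all large $p$ \cite{Gro}.

\begin{theorem}
\label{ThmOne}
If a finite index subgroup of $\Gamma$ has a nonelementary action on a hyperbolic geodesic space with at least one WWPD element, then $\ell^1$ embeds in $H^2_b(\Gamma;\R)$.
\end{theorem}

\begin{proof}
Passing to the normal core and taking powers, we may assume that the subgroup $N$ which acts is normal. Let $h \in N$ be WWPD, and define $\nu \mapsto \nu_\kappa$ as in Section~\ref{SecMain}.

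The stabilizer in $N$ of a boundary point has infinite index, since otherwise that point would be fixed by powers of two independent loxodromics. Neumann's lemma therefore gives $\nu \in N$ such that $\nu_\kappa \bdy h_\kappa \cap \bdy h_\kappa = \emptyset$ for every $\kappa$ for which $h_\kappa$ is loxodromic. Put $a=h^p$, $b=\nu h^p \nu^{-1}$ and $F=\langle a,b\rangle$, with $p$ large. By ping-pong, (A) holds, and $\tau(a_\kappa)=0$ whenever $\kappa$ is not Schottky.

Steps 1--3 apply unchanged. So does Step~4, except when $\kappa$ is not Schottky and $g=(f_m)_\kappa$ is loxodromic. It suffices to show that in this case, if $\lambda$ is large enough, then $\phi_n(g^k)=0$ for all $n \ge m \ge \lambda$ and $k \ge 1$.

Let $D'$ be the constant of Lemma~\ref{LemOverlap} for $R+2\delta$ and $\ell=\ell'=\ell_1$. Put $s=|g|$. Since $\tau(a_\kappa)=0$ we have $s/m \to 0$ as $m \to \infty$. We may therefore take $\lambda$ so large that $m\tau_1-R > 2(s+2\delta)+D'$ for all $m \ge \lambda$ and all such $\kappa$.

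Suppose that $\phi_n(g^k) \ne 0$, and let $\sigma$ be a geodesic from $o$ to $g^k o$. By Lemma~\ref{LemCount}(i) and Step~1, $\sigma$ contains two blocks of length at least $n\tau_1-R$ whose lines are translates of $\ell_1$ with different endpoint pairs. Let $\beta$ be either block, let $L$ be its line, and let $x \in \beta$ be more than $s+2\delta$ from the ends of $\beta$.

The geodesics $\sigma$ and $g\sigma$ are opposite sides of a $2\delta$-slim quadrilateral whose other sides have length $s$. Hence $d(x,gx') \le 2\delta$ for some $x' \in \sigma$, and
\[
d(x,x') = |d(o,x)-d(go,gx')| \le s+2\delta .
\]
Thus $x' \in \beta$, and $x$ is within $R+2\delta$ of both $L$ and $gL$. Such points $x$ fill an interval longer than $D'$. By Lemma~\ref{LemOverlap}, $g$ preserves the endpoint pair of $L$, so that pair is $\bdy g$. This holds for both blocks, a contradiction.
\end{proof}

\end{document}
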